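# Quantum adiabatic theorem without a global gap for unbounded Hamiltonians with a cutoff, and its application to large superconducting circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove an adiabatic theorem for the $2^n$-dimensional qubit subspace of $n$ slowly driven, coupled circuits whose Hamiltonians and couplings are unbounded before a cutoff is imposed. The theorem of Mozgunov and Lidar needs a spectral gap above this subspace. In general this forces the plasma frequency $\omega$ to exceed $n$ times the energy $J$ per qubit. We assume only a gap on each site. For Gevrey schedules, the evolution follows a local qubit Hamiltonian with an operator-norm error that is linear in $n$ and exponentially small in $\omega/J$, so a ratio $\omega/J$ logarithmic in $n$ suffices. For local observables on a lattice, the error depends neither on $n$ nor on the cutoff, and it stays small up to run times exponential in $\omega/J$. For every run time, the mean leakage per qubit is $O(J/\omega)$. A solvable example shows that these three dependences on $\omega/J$ are optimal up to constants. We verify the hypotheses for inductively coupled flux qubits.

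## I. Introduction

Since the work of Born and Fock [1] and Kato [2], the adiabatic theorem has tied slow driving to a spectral gap. Quantum annealing uses it twice. Within the qubit model, it says when the ground state is followed. Beneath that model, it says when a circuit with infinitely many levels behaves as a set of qubits at all. This paper concerns the second use.

Let $t_f$ be the run time, let $s=t/t_f$, and let a prime denote $\partial_s$. The evolution obeys
$$
U_{\rm tot}'(s)=-{\rm i}\,t_fH(s)U_{\rm tot}(s),\qquad U_{\rm tot}(0)=I,\qquad s\in[0,1].\tag{1}
$$
Mozgunov and Lidar (ML) [3] considered a spectral projection $P(s)$ separated from the remaining spectrum by a gap $2\Delta$. They proved
$$
\|[U_{\rm tot}(s)-U_{\rm ad}(s)]P(0)\|\le\theta/t_f,\tag{2}
$$
where $U_{\rm ad}$ is Kato's adiabatic evolution. Their timescale $\theta$ contains no factor $2^n$, and it can remain bounded as the cutoff on the circuit Hilbert space grows.

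Two obstacles remain for large circuits. Both appear already for $n$ identical uncoupled circuits, each with Hamiltonian $H_1$, qubit projection $P_1$, and levels $0,\omega_{\rm q},\omega_2,\dots$

First, the qubit subspace reaches energy $n\omega_{\rm q}$, while leaked states begin at $\omega_2$. The gap closes at $n=\omega_2/\omega_{\rm q}$, and beyond that size Eq. (2) does not apply.

Second, the ML expression satisfies $\theta\ge5\int\Delta^{-3}\|PH'Q\|^2ds$, where $Q=I-P$. In this example $\|PH'Q\|^2=n\|P_1H_1'Q_1\|^2$, so $\theta$ grows at least linearly in $n$.

We remove both obstacles by using the locality of the circuit. Let $\omega$ be the gap to the non-qubit levels of one site, and let $J$ measure the qubit splitting and the couplings per site. For sufficiently smooth schedules we obtain the following.

1. An operator-norm bound like Eq. (2) holds once $\omega/J$ is logarithmic and $\omega t_f$ is polylogarithmic in $n$.
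2. Local observables follow a qubit Hamiltonian under conditions that do not involve $n$, up to run times exponential in $\omega/J$.
3. The mean leakage per qubit is $O(J/\omega)$ for every $n$ and every run time.

As in Ref. [3], all operators are matrices obtained with a cutoff, and the constants do not depend on that cutoff.

Section II reviews earlier work and states the theorems. Section III derives them from a normal form, which is constructed in Sec. IV. Section V treats flux qubits and proves optimality, and can be read without the two preceding sections. Section VI describes the effective Hamiltonian, and Sec. VII concludes. The Appendix collects facts about Gevrey functions.

## II. Adiabatic and diabatic evolution of many qubits

### A. Previous work

Explicit bounds of the form (2) were given by Jansen, Ruskai and Seiler [4] and by ML. Smooth switching improves the dependence on $t_f$ [5] and on the gap [6,7], but the global gap remains a hypothesis. The recent leakage bounds of Zhao, Ge, You and Wu [8] need a gap larger than twice the norm of the whole perturbation. In their many-body example this gap is linear in $n$.

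Volume-independent adiabatic theorems were proved for bounded spin interactions with a global gap by Bachmann, De Roeck and Fraas [9]. Teufel [10] allowed perturbations that close the gap above a ground state. Bachmann, Maier and Young [11] obtained a stretched-exponential error for analytic, gapped driving. They suggest that an exponential rate should hold for slow, weak driving of commuting Hamiltonians with integer spectrum. Corollary 1 below gives such a rate for on-site Hamiltonians, without the integer condition.

The closest results on dynamics inside a large low-energy subspace concern bounded, static perturbations. Gong *et al.* [12] proved a local error bound of first order in $J/\omega$. Abanin, De Roeck, Ho and Huveneers [13] and Gallone [14] reached nearly exponential and exponential times when the large term has integer spectrum; Ref. [13] also treats fast periodic driving. Yin and Lucas [15] reached stretched-exponential times for general gapped systems. A circuit has neither bounded couplings nor an integer spectrum, and applied to its truncation these bounds depend on the cutoff.

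We borrow several tools. The local Schrieffer–Wolff step comes from Refs. [16,17], and the iteration with weighted interaction norms from Ref. [13]. Energy-weighted norms were used for static ground states by Del Vecchio, Fröhlich and Pizzo [18]. Differential inequalities for local occupations appear in Refs. [19,20].

Two ingredients are new here. One is a cutoff-independent norm that controls time derivatives and energy currents and is preserved by the iteration. The other is an argument that needs a Lieb–Robinson bound [21] only for the effective qubits. For the full unbounded dynamics, such bounds are known under special structure, as in Ref. [22], and we do not use them.

### B. Setting

Let $G$ be a graph with $n$ sites and distance $d$. Each site $i$ carries a Hilbert space of arbitrary finite dimension and a nonzero projection $P_i$. We call its range the qubit, although its rank plays no role. For a set $X$ of sites, put $P_X=\prod_{i\in X}P_i$ and $Q_X=I-P_X$. Let $P$ be the product over all sites.

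We take the $P_i$ to be independent of $s$. Section V A arranges this by a change of frame on each site. The Hamiltonian is
$$
H(s)=K(s)+V(s),\qquad K=\sum_iK_i,\qquad V=\sum_XV_X .
$$
The Hermitian operator $K_i$ acts on site $i$ and holds the energy of the non-qubit levels. The Hermitian operator $V_X$ acts on a nonempty connected set $X$ and may depend on $t_f$. The qubit splittings are part of $V$. Define
$$
K_X=\sum_{i\in X}K_i,\qquad \Omega_X=I+K_X/\omega .
$$

**Assumption of order $k\ge1$.** The $K_i$ and $V_X$ are $C^k$ in $s$. There are numbers $\omega,a,J>0$ and $J_X\ge0$ such that, for all $s$:

- **(A1)** $K_iP_i=0$ and $K_i\ge\omega Q_i$.
- **(A2)** $\pm K_i^{(m)}\le m!\,a^mK_i$ for $1\le m\le k$.
- **(A3)** For $0\le m\le k$ and $j\in X$,
$$
\pm V_X^{(m)}\le m!\,a^mJ_X\Omega_X,\qquad \pm({\rm i}[K_j,V_X])^{(m)}\le m!\,a^m\omega J_X\Omega_X .
$$
- **(A4)** $\sum_{X\ni i}e^{3|X|}J_X\le J$ for every $i$.

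These are quadratic-form bounds, so the norms of $K_i$ and $V_X$ may diverge with the cutoff. The commutator bound says that the energy current through a coupling is controlled by the nearby energy. Nothing is assumed about the spectrum of $H$, or about the spacing of the levels of $K_i$ above $\omega$.

### C. Statement of the theorems

**Theorem 1 (Adiabatic theorem).** Suppose the assumption of order $k$ holds. Put
$$
\eta=\frac{J+a/t_f}{\omega},
$$
suppose $600k\eta\le\frac12$, and fix any $\epsilon$ with $(600k\eta)^k\le\epsilon\le\frac12$.

Then there are a unitary $\mathcal U(s)$ and a Hamiltonian $H_{\rm eff}(s)=\sum_Xh_X(s)$ on $P\mathcal H$, where $h_X$ acts on the qubits in $X$ and
$$
\max_i\sum_{X\ni i}e^{2|X|}\,\|h_X-P_XV_XP_X\|\le7200\,\eta J.\tag{3}
$$
Let $u'=-{\rm i}t_fH_{\rm eff}u$ with $u(0)=I$. The following hold for all $s\in[0,1]$.

**(a) Dressing.** If $O$ is supported on a set $A$, then
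$$
\|\mathcal U^\dagger O\,\mathcal U-O\|\le13|A|\,\|O\|\,J/\omega .
$$
Moreover, $\mathcal U(s)=I$ at every $s$ where $Q_XV_X^{(m)}P_X=0$ for all $X$ and all $m<k$.

**(b) Global bound.**
$$
\|[U_{\rm tot}(s)\,\mathcal U(0)-\mathcal U(s)u(s)]P\|\le\tfrac12\,nJt_f\,\epsilon .
$$

**(c) Local bound.** For a nonempty set $A$, define
$$
L=1+a+5Jt_f+2\ln\frac1\epsilon,\qquad A_L=\{i:d(i,A)<L\},\qquad b_A=|A_L|\,(Jt_f+10)\,\epsilon .
$$
Let $\phi_0\in P\mathcal H$ be any unit vector. Put $\psi(s)=U_{\rm tot}(s)\mathcal U(0)\phi_0$ and $\phi(s)=u(s)\phi_0$. For every $O$ supported on $A$ with $\|O\|\le1$,
$$
|\langle\psi,\mathcal UO\,\mathcal U^\dagger\psi\rangle-\langle\phi,O\phi\rangle|\le b_A,\qquad \|Q_A\,\mathcal U^\dagger\psi\|\le b_A .
$$

**(d) Undressed initial states.** If instead $\psi(s)=U_{\rm tot}(s)\phi_0$, then (c) holds with $b_A$ replaced by $b_A+13|A_L|J/\omega$.

Combining (a) and (c) gives bounds on undressed observables and on leakage:
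$$
|\langle\psi,O\psi\rangle-\langle\phi,O\phi\rangle|\le b_A+13|A|\frac J\omega,\qquad
\langle\psi,Q_A\psi\rangle\le\Big(b_A+13|A|\frac J\omega\Big)^2.\tag{4}
$$
The order $k$ can be optimized when the schedule is of Gevrey class $\sigma\ge1$. The case $\sigma=1$ is that of analytic schedules.

**Corollary 1.** Suppose the assumption holds for every $k$, with fixed $\omega$ and $J$ and with $a=a_0k^{\sigma-1}$. Let
$$
k=\Big\lfloor\min\Big\{\frac{\omega}{2400J},\Big(\frac{\omega t_f}{2400a_0}\Big)^{1/\sigma}\Big\}\Big\rfloor,
$$
and suppose $k\ge1$. Then the error in (b) is at most $nJt_f2^{-k-1}$. If every ball of radius $r$ in $G$ has at most $v(1+r)^\nu$ sites, then
$$
b_A\le C(v,\nu,a_0)\,|A|\,(k^\sigma+Jt_f)^{\nu+1}\,2^{-k}.
$$

*Proof.* This choice gives $600k\eta\le\frac14+\frac14$, so we may take $\epsilon=2^{-k}$. Then $L\le C(a_0)(k^\sigma+Jt_f)$ and $|A_L|\le v|A|(1+L)^\nu$. ∎

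Thus a global error $\delta$ is reached when $\omega/J\ge C\ell$ and $\omega t_f\ge Ca_0\ell^\sigma$, where $\ell=\ln(2+nJt_f/\delta)$. The local bound does not contain $n$.

The bounds in Theorem 1 eventually grow with $t_f$. Section V B shows that no such bound can tend to zero as $t_f\to\infty$. The following weaker statement holds at all run times.

**Theorem 2 (All run times).** Assume (A1), (A2) for $m=1$, and the first bound in (A3) for $m=0,1$. Assume also $\sum_{X\ni i}J_X\le J\le\omega/2$ for every $i$. For every $t_f$ and every normalized initial state in $P\mathcal H$,
$$
\frac1n\sum_i\langle Q_i\rangle_s\le5e^{3as}\,\frac J\omega .
$$

## III. Diabatic evolution bound

### A. Normal form

An *interaction* $\Phi$ is a family of operators $\Phi_X$ supported on connected sets. We use the same symbol for their sum. The off-diagonal and diagonal parts are defined term by term:
$$
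\Phi_X^{\rm od}=Q_X\Phi_XP_X+P_X\Phi_XQ_X,\qquad \Phi_X^{\rm d}=\Phi_X-\Phi_X^{\rm od}.
$$
At a fixed $s$, set
$$
|Y|_X=\|\Omega_X^{-1/2}Y\Omega_X^{-1/2}\|,\qquad N_X(Y)=|Y|_X+\frac1\omega\max_{j\in X}|[K_j,Y]|_X,
$$
$$
\|\Phi\|_\kappa=\max_i\sum_{X\ni i}e^{\kappa|X|}N_X(\Phi_X).
$$

**Proposition 1.** Under the hypotheses of Theorem 1 there are anti-Hermitian off-diagonal interactions $S_0,\dots,S_{k-1}$, a Hermitian diagonal interaction $D$, and a Hermitian off-diagonal interaction $R$ such that $\mathcal U=e^{S_0}\cdots e^{S_{k-1}}$ satisfies
$$
\mathcal U^\dagger H\,\mathcal U-\frac{\rm i}{t_f}\,\mathcal U^\dagger\mathcal U'=K+D+R.\tag{5}
$$
For every $s$,
$$
\|D\|_2\le6J,\qquad \|R\|_2\le3J\epsilon,\qquad \|D-V^{\rm d}\|_2\le7200\eta J,\qquad \sum_j\|S_j\|_2\le\frac{48J}\omega.\tag{6}
$$
All $S_j(s)$ vanish if $V^{\rm od}$ and its first $k-1$ derivatives vanish at $s$.

The proof is in Sec. IV. We define $h_X=P_XD_XP_X$, and Eq. (3) follows from Eq. (6).

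Off-diagonal terms are bounded in the ordinary operator norm. Indeed, let $Y=\pm Y^\dagger$ be off-diagonal on $X$. Since $K_XP_X=0$,
$$
\|Y\|=\|YP_X\|\le\|\Omega_X^{1/2}YP_X\|=\big\|\Omega_X^{-1/2}\big(Y+\omega^{-1}[K_X,Y]\big)P_X\big\|\le|X|\,N_X(Y).
$$
Because $|X|e^{-2|X|}\le e^{-2}$, a Hermitian or anti-Hermitian off-diagonal interaction obeys
$$
\sum_{X\cap B\ne\emptyset}\|\Phi_X\|\le e^{-2}|B|\,\|\Phi\|_2\qquad\text{for every set }B.\tag{7}
$$

### B. Dressing and the global bound

By telescoping and Eq. (7),
$$
\|\mathcal U^\dagger O\,\mathcal U-O\|\le\sum_j\|[S_j,O]\|\le96e^{-2}|A|\,\|O\|\,J/\omega .
$$
Since $96e^{-2}<13$, this and the last sentence of Proposition 1 prove (a).

Each $D_X$ commutes with $P$, and $K+D$ restricts to $H_{\rm eff}$ on $P\mathcal H$. Equation (7) gives $\|R\|\le3e^{-2}nJ\epsilon<\frac12nJ\epsilon$. Duhamel's formula applied to Eq. (5) proves (b).

### C. Removing the nearby sources of leakage

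We prove (c) and (d) together, at a fixed final time $s^*$. The state $\tilde\psi=\mathcal U^\dagger\psi$ solves
$$
{\rm i}\tilde\psi'=(\beta K+\mathsf D+\mathsf R)\tilde\psi,\qquad \tilde\psi(s_0)=\phi_0,\tag{8}
$$
where $\beta=t_f$, $\mathsf D=t_fD$ and $\mathsf R=t_fR$ on $[0,s^*]$.

In case (c), $s_0=0$. In case (d), $\tilde\psi(0)=e^{-S_{k-1}(0)}\cdots e^{-S_0(0)}\phi_0$. We produce this state by an auxiliary evolution starting at $s_0=-k$. On the successive unit intervals of $[-k,0]$ we take $\mathsf R=-{\rm i}S_0(0),\dots,-{\rm i}S_{k-1}(0)$. There we set $\beta=0$ and $\mathsf D=0$, and freeze each $K_i$ at $K_i(0)$.

Let $\chi$ solve Eq. (8) with every term $\mathsf R_X$ with $X\subset A_L$ deleted. Duhamel's formula and Eq. (7) give
$$
\|\tilde\psi(s^*)-\chi(s^*)\|\le\tfrac12|A_L|\big(Jt_f\epsilon+13J/\omega\big).\tag{9}
$$
The last term is absent in case (c).

In the evolution of $\chi$, no term inside $A_L$ creates leakage from the qubit subspace. Leakage can grow there only after it has arrived from outside. We now bound how fast it arrives.

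### D. Propagation of the leakage energy

Define
$$
g_X=N_X(\mathsf D_X)+N_X(\mathsf R_X),\qquad \Gamma_{ij}=\sum_{X\ni i,j}g_X,
$$
$$
\gamma=e^{-2}\big(\|\mathsf D\|_2+\|\mathsf R\|_2\big),\qquad \Theta(s)=\int_{s_0}^s\gamma .
$$
The matrix $\Gamma$ is symmetric with nonnegative entries. Write $\Theta^*=\Theta(s^*)$. Equation (6), together with $\epsilon\le\frac12$ and $J/\omega\le1/1200$, gives $4\Theta^*\le5Jt_f+1$. Hence
$$
e^{a+4\Theta^*-L}\le\epsilon^2.\tag{10}
$$

Introduce the weights $w_i=\min\{1,e^{d(i,A)-L}\}$. If $i$ and $j$ lie in a connected set $X$, then $w_j\le e^{|X|-1}w_i$. Since $|X|\le e^{|X|-1}$,
$$
\Gamma w\le\gamma w\qquad\text{componentwise}.\tag{11}
$$

Let $\langle\cdot\rangle$ denote expectation in $\chi$. Put $y_i=\langle K_i\rangle/\omega$ and $f_i=y_i+w_i$. By (A1), $Q_X\le K_X/\omega$, so
$$
\langle Q_X\rangle\le\sum_{j\in X}f_j,\qquad \langle Q_X\Omega_X\rangle\le2\sum_{j\in X}f_j.\tag{12}
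$$
Every surviving term $\mathsf R_X$ contains a site with $w_j=1$. For those sets $X$,
$$
\langle\Omega_X\rangle=1+\sum_{j\in X}y_j\le\sum_{j\in X}f_j.\tag{13}
$$

Now differentiate $y_i$. The operator $K$ commutes with $K_i$. For $i\in X$, the commutator $[\mathsf D_X,K_i]$ commutes with $P_X$ and vanishes on its range. Therefore
$$
\omega^{-1}|\langle[\mathsf D_X,K_i]\rangle|\le N_X(\mathsf D_X)\langle Q_X\Omega_X\rangle,\qquad
\omega^{-1}|\langle[\mathsf R_X,K_i]\rangle|\le N_X(\mathsf R_X)\langle\Omega_X\rangle .
$$
Together with (A2) and Eqs. (12) and (13), this gives
$$
f_i'\le a\,\mathbf 1_{s>0}\,f_i+2(\Gamma f)_i,\qquad f_i(s_0)=w_i .
$$
Apply Grönwall's inequality to $\max_if_i/w_i$, using Eq. (11). We obtain
$$
f_i(s)\le w_i\,e^{a+2\Theta(s)}.\tag{14}
$$
On $A$ we have $w_i=e^{-L}$, so Eq. (10) yields
$$
\|Q_A\chi(s^*)\|\le\sqrt{|A|}\;\epsilon.\tag{15}
$$
Equations (9) and (15) prove the leakage bounds in (c) and (d).

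### E. Comparison with the qubit evolution

Put $\mathsf h_X=P_X\mathsf D_XP_X$, so that $\|\mathsf h_X\|\le g_X$, and let $\mathsf h=\sum_X\mathsf h_X$. On $P\mathcal H$, solve
$$
\hat O'=-{\rm i}[\mathsf h,\hat O],\qquad \hat O(s^*)=P_AOP_A .
$$
Then $\langle\phi_0,\hat O(s_0)\phi_0\rangle=\langle\phi(s^*),O\phi(s^*)\rangle$.

We first recall the Lieb–Robinson estimate in the form we need. Let $c_j(s)$ be the supremum of $\|[\hat O(s),\upsilon]\|$ over unitaries $\upsilon$ on qubit $j$. Let $\mathbb E_X$ average over conjugation by unitaries on each qubit of $X$. Then $\mathbb E_X\hat O$ acts trivially on $X$, and telescoping gives
$$
\|\hat O-\mathbb E_X\hat O\|\le\sum_{j\in X}c_j.\tag{16}
$$
In the equation for $[\hat O,\upsilon]$, the terms $\mathsf h_X$ with $j\notin X$ generate a unitary conjugation. The others contribute a source of norm at most $2\sum_{X\ni j}\|[\mathsf h_X,\hat O]\|\le4(\Gamma c)_j$. Thus
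$$
c_j(s)\le2\cdot\mathbf 1_{j\in A}+4\int_s^{s^*}(\Gamma c)_j .
$$
Multiply by $w_j$ and sum over $j$. The symmetry of $\Gamma$, Eq. (11), and Grönwall's inequality give
$$
w\cdot c(s)\le2|A|\,e^{-L}e^{4(\Theta^*-\Theta(s))}.\tag{17}
$$

To evaluate qubit observables in $\chi$, extend them to the full space by
$$
\mathcal E=\bigotimes_i\mathcal E_i,\qquad \mathcal E_i(Y)=P_iYP_i+\frac{{\rm tr}\,Y}{{\rm tr}\,P_i}\,Q_i .
$$
This map is unital and completely positive, hence a contraction. Every operator in its range commutes with all $P_i$ and all $K_i(s)$.

Let $F(s)=\langle\mathcal E(\hat O(s))\rangle$. Then $F(s_0)=\langle\phi(s^*),O\phi(s^*)\rangle$, and
$$
F'={\rm i}\sum_X\Big\langle[\mathsf D_X,\mathcal E(\hat O)]-\mathcal E([\mathsf h_X,\hat O])+[\mathsf R_X,\mathcal E(\hat O)]\Big\rangle ,
$$
where only the surviving $\mathsf R_X$ occur. The term labelled $X$ vanishes on operators that are trivial on $X$. In that term we may therefore replace $\hat O$ by $O_X=\hat O-\mathbb E_X\hat O$.

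Consider
$$
Z_X=[\mathsf D_X,\mathcal E(O_X)]-\mathcal E([\mathsf h_X,O_X]).
$$
It commutes with $P_X$. On the range of $P_X$, the map $\mathcal E$ reduces to $\bigotimes_{i\notin X}\mathcal E_i$ and $\mathsf D_X$ reduces to $\mathsf h_X$, so the two commutators cancel. Hence $Z_X=Q_XZ_XQ_X$. Since $\mathcal E(O_X)$ commutes with $\Omega_X$,
$$
|\langle Z_X\rangle|\le2N_X(\mathsf D_X)\|O_X\|\big(\langle Q_X\Omega_X\rangle+\langle Q_X\rangle\big),
$$
$$
|\langle[\mathsf R_X,\mathcal E(O_X)]\rangle|\le2N_X(\mathsf R_X)\|O_X\|\langle\Omega_X\rangle .
$$
Equations (12), (13) and (16) now give $|F'|\le6\,c\cdot\Gamma f$. By Eqs. (11), (14) and (17),
$$
|F'|\le12|A|\,e^{a+4\Theta^*-L}\,\gamma(s)\,e^{-2\Theta(s)} .
$$
Integrating and using Eq. (10), we find $|F(s^*)-F(s_0)|\le6|A|\epsilon^2$.

Finally, $O-\mathcal E(P_AOP_A)$ has norm at most $2$, and its $P_A$–$P_A$ block vanishes. By Eq. (15), its expectation in $\chi(s^*)$ is at most $4\sqrt{|A|}\,\epsilon$ in absolute value. Therefore, at $s^*$,
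$$
|\langle\chi,O\chi\rangle-\langle\phi,O\phi\rangle|\le10|A|\epsilon .
$$
Replacing $\chi$ by $\tilde\psi$ costs at most twice the right side of Eq. (9). This proves (c) and (d). ∎

### F. Bound for all run times

We prove Theorem 2. Its hypotheses give $\sum_XJ_X\Omega_X\le nJ+K/2$. Let $E=\langle H\rangle+nJ$, with the expectation now taken in the true state. Then $E\ge\langle K\rangle/2$ and $E(0)\le2nJ$. Moreover,
$$
E'=\langle H'\rangle\le a\big(\tfrac32\langle K\rangle+nJ\big)\le a(3E+nJ).
$$
Thus $E(s)\le\frac73nJe^{3as}$. The theorem follows from $\omega\sum_i\langle Q_i\rangle\le\langle K\rangle\le2E$. ∎

## IV. Bounds via the local Schrieffer–Wolff transformation

This section proves Proposition 1. All estimates hold pointwise in $s$.

### A. Norms with derivatives

Besides the form norm $|\cdot|_X$, we need the multiplier norm
$$
|Y|_X^\times=\max_{r\in\{0,\pm1/2\}}\|\Omega_X^rY\Omega_X^{-r}\| .
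$$
Both norms are invariant under taking adjoints, and
$$
|Y|_X\le|Y|_X^\times,\qquad |YS|_X,\ |SY|_X\le|Y|_X\,|S|_X^\times.\tag{18}
$$

Neither norm increases when $X$ is enlarged to a set $Z$. For the form norm, this follows from $\Omega_Z\ge\Omega_X$. For the multiplier norm, put $c=|S|_X^\times$. Then
$$
S^\dagger\Omega_ZS=S^\dagger\Omega_XS+S^\dagger S\otimes K_{Z\setminus X}/\omega\le c^2\Omega_Z ,
$$
and the same holds with $S$ and $S^\dagger$ exchanged.

Let $\rho=1/(3a)$. For $0\le l\le k$, define
$$
|Y|_{X,l}=\sum_{m=0}^l\frac{\rho^m}{m!}|Y^{(m)}|_X,\qquad
N_{X,l}(Y)=|Y|_{X,l}+\frac1\omega\max_{j\in X}|[K_j,Y]|_{X,l}.
$$
The weights $\Omega_X$ are evaluated at $s$ and are not differentiated. Replacing $N_X$ by $N_{X,l}$ in $\|\Phi\|_\kappa$ defines $\|\Phi\|_{\kappa,l}$. A superscript $\times$ denotes the same constructions with the multiplier norm. Leibniz's rule extends Eq. (18) to $|\cdot|_{X,l}$.

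Assumptions (A3) and (A4) give $\|V\|_{3,k}\le3J$.

Passing to the diagonal or off-diagonal part does not increase $\|\cdot\|_{\kappa,l}$. Indeed, these parts equal $\frac12(Y\pm ZYZ)$ with $Z=P_X-Q_X$, and this unitary is constant and commutes with every $K_j$.

### B. Bound on commutators

For two interactions, assign $[\Phi_X,S_Y]$ to the set $X\cup Y$ whenever $X\cap Y\ne\emptyset$. This defines an interaction $\mathcal L\Phi=[\Phi,S]$.

**Lemma 1.** Let $0<\delta\le\kappa$ and suppose $q=4\|S\|^\times_{\kappa,l}/\delta\le\frac12$. Then, for $0\le\tau\le1$,
$$
\|(e^{\tau\mathcal L}-1)\Phi\|_{\kappa-\delta,l}\le2q\,\|\Phi\|_{\kappa,l}.
$$

*Proof.* Equation (18) and the derivation property of $[K_j,\cdot]$ give
$$
N_{X\cup Y,l}([\Phi_X,S_Y])\le2N_{X,l}(\Phi_X)\,N^\times_{Y,l}(S_Y).
$$
Sum over overlapping pairs with $i\in X\cup Y$. If $i\in X$, summing over $Y$ costs a factor $|X|$, and $|X|e^{-\delta|X|}\le1/(e\delta)$. The case $i\in Y$ is symmetric. Hence
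$$
\|\mathcal L\Phi\|_{\kappa-\delta,l}\le\frac4{e\delta}\|S\|^\times_{\kappa,l}\|\Phi\|_{\kappa,l}.
$$
Apply this $p$ times with loss $\delta/p$ each time, and use $p^p\le e^pp!$. We get $\|\mathcal L^p\Phi\|_{\kappa-\delta,l}\le p!\,q^p\|\Phi\|_{\kappa,l}$. Summing the exponential series proves the lemma. ∎

### C. Bound on the generator

Let $K_X^{-1}$ be the inverse of $K_X$ on the range of $Q_X$, extended by zero. Define
$$
\mathcal S(\Phi)_X=P_X\Phi_XK_X^{-1}-K_X^{-1}\Phi_XP_X .
$$

**Lemma 2.** If $\Phi$ is Hermitian, then $S=\mathcal S(\Phi)$ is anti-Hermitian and off-diagonal, and $[K,S]=-\Phi^{\rm od}$. For $1\le l\le k$,
$$
\|S\|^\times_{\kappa,l}\le\frac8\omega\|\Phi\|_{\kappa,l},\qquad
\|S'\|_{\kappa,l-1}\le\frac{96ka}\omega\|\Phi\|_{\kappa,l}.
$$

*Proof.* The algebraic statements follow by substitution.

Work on the range of $Q_X$. By (A2), the Taylor coefficient of order $m$ in $z$ of $K_X(s)^{-1/2}K_X(s+z)K_X(s)^{-1/2}$ has norm at most $a^m$. Since $\sum_{m\ge1}(\rho a)^m=\frac12$, the Neumann series gives
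$$
\sum_{m=0}^l\frac{\rho^m}{m!}\big\|K_X^{1/2}(K_X^{-1})^{(m)}K_X^{1/2}\big\|\le2 .
$$
On this range $\Omega_X\le2K_X/\omega$. The same sum with $\Omega_X^{1/2}$ in place of $K_X^{1/2}$ is therefore at most $4/\omega$.

Since $\Omega_XP_X=P_X$, we have $|YP_X|_X^\times=\|\Omega_X^{1/2}YP_X\|$ for every $Y$. Leibniz's rule now gives
$$
|K_X^{-1}\Phi_XP_X|^\times_{X,l}\le\frac4\omega|\Phi_X|_{X,l}.
$$
The other term of $S_X$ is treated by taking adjoints. These estimates do not use Hermiticity of $\Phi_X$.

The operator $K_j$ commutes with $P_X$ and $K_X^{-1}$, so $[K_j,\mathcal S(\Phi)_X]=\mathcal S([K_j,\Phi])_X$. Applying the same estimate to this commutator proves the first bound.

For the second bound, the definition of the norms gives $|S_X'|^\times_{X,l-1}\le(l/\rho)|S_X|^\times_{X,l}$. Assumption (A2) gives $|K_j|_{X,l}\le\frac32\omega$. By Eq. (18),
$$
\omega^{-1}|[K_j,S_X']|_{X,l-1}\le3|S_X'|^\times_{X,l-1}.
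$$
Hence $N_{X,l-1}(S_X')\le12ka\,|S_X|^\times_{X,l}$, and the first bound completes the proof. ∎

The last step is what allows the iteration to close. The generator is bounded in the stronger multiplier norm, so the commutator of its derivative with $K_j$ is automatically form bounded.

### D. Combining the bounds

Start from $D_0=0$ and $R_0=V$. Given $K+D_j+R_j$, put $S_j=\mathcal S(R_j)$ and $\mathcal L=[\,\cdot\,,S_j]$. We have
$$
e^{-S_j}Ke^{S_j}=K-\int_0^1e^{\tau\mathcal L}R_j^{\rm od}\,d\tau,\qquad
e^{-S_j}(e^{S_j})'=\int_0^1e^{\tau\mathcal L}S_j'\,d\tau .
$$
The change of frame $e^{S_j}$ therefore produces $K+D_{j+1}+R_{j+1}$, where $D_{j+1}=D_j+R_j^{\rm d}$ and
$$
R_{j+1}=(e^{\mathcal L}-1)(D_j+R_j)-\int_0^1(e^{\tau\mathcal L}-1)R_j^{\rm od}\,d\tau-\frac{\rm i}{t_f}\int_0^1e^{\tau\mathcal L}S_j'\,d\tau.\tag{19}
$$

Let $r_j=\|R_j\|_{3-j/k,\,k-j}$. We claim that
$$
r_j\le3J(600k\eta)^j,\qquad 0\le j\le k.\tag{20}
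$$
This holds for $j=0$. Suppose it holds up to some $j<k$. Then $r_j\le3J$, and $\|D_j\|+r_j\le6J$ in the norm that defines $r_j$.

Apply Lemma 1 with $\delta=1/k$. By Lemma 2,
$$
q\le\frac{32k\,r_j}\omega\le\frac{96kJ}\omega<\frac12 .
$$
Equation (19) then gives
$$
r_{j+1}\le2q\,(6J+3J)+\frac2{t_f}\,\frac{96ka}\omega\,r_j
\le\frac{k\,(576J+192a/t_f)}\omega\,r_j\le600k\eta\,r_j .
$$
This proves Eq. (20).

Set $D=D_k+R_k^{\rm d}$ and $R=R_k^{\rm od}$. Equation (5) holds by construction. Since $\sum_jr_j\le6J$, Eq. (20) and Lemma 2 give the bounds on $D$, $R$ and $S_j$ in Eq. (6).

The recursion (19) does not depend on $k$. Using Eq. (20) with $j$ in place of $k$ gives $\|R_j\|_2\le3J(600j\eta)^j$ for $1\le j\le k$. Therefore
$$
\|D-V^{\rm d}\|_2\le3J\cdot600\eta\sum_{j\ge1}j\,2^{1-j}=7200\eta J .
$$

Finally, every term of Eq. (19) contains $S_j$ or $S_j'$. If $V^{\rm od}$ and its first $k-1$ derivatives vanish at $s$, induction shows that $S_j$ and its first $k-1-j$ derivatives vanish there. This completes the proof of Proposition 1, and hence of Theorem 1. ∎

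## V. Examples

### A. Application to coupled flux qubits

The inductively coupled circuit of Ref. [3], with couplings along the edges of $G$, is
$$
H_{\rm flux}=\sum_iH_i+\sum_{\{i,j\}}M_{ij}(s)x_ix_j,\qquad
H_i=T_i+M_{ii}(s)x_i^2+B_i(s)\cos(x_i+\varphi_i(s)).
$$
Here $T_i$ represents $p_i^2$. As a cutoff, restrict each $x_i$ to a finite uniform grid, and let $T_i$ be minus the second difference with Dirichlet conditions. Up to sign, $[T_i,x_i]$ is the sum of the forward and backward first differences. Hence, for every grid,
$$
T_i\ge0,\qquad \|[T_i,x_i]\psi\|^2\le4\langle\psi,T_i\psi\rangle.\tag{21}
$$
We use no other property of the cutoff.

Assume that there are constants $C_1$, $\sigma\ge1$, $\mu$ and $0<\omega_{\rm q}\le\omega$ with the following properties, for all sites and all $s$.

1. $M_{ii}\ge1/C_1$. For $m\ge0$, the $m$th derivatives of $M_{ii}$, $B_i\cos\varphi_i$ and $B_i\sin\varphi_i$ are bounded by $C_1^{m+1}m!^\sigma$.
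2. On edges, $|M_{ij}^{(m)}|\le\mu_{ij}C_1^mm!^\sigma$, where $\sum_j\mu_{ij}\le\mu$.
3. The three lowest eigenvalues of $H_i$ satisfy $E_1-E_0\le\omega_{\rm q}$ and $E_2\ge\bar E+\omega$, where $\bar E=(E_0+E_1)/2\le C_1$.

The only spectral condition concerns a single circuit.

Let $\Pi_i(s)$ project onto the two lowest levels of $H_i(s)$. Define Kato's transport [2] by $W_i'=[\Pi_i',\Pi_i]W_i$ and $W_i(0)=I$. With $P_i=\Pi_i(0)$, it satisfies $\Pi_iW_i=W_iP_i$.

**Proposition 2.** In the frame $\bigotimes_iW_i$, and up to a multiple of the identity, $H_{\rm flux}$ satisfies the assumption of every order $k$, with
$$
a=a_0k^{\sigma-1},\qquad J=21\,\omega_{\rm q}+C_0\,(\mu+1/t_f).
$$
The constants $a_0$ and $C_0$ depend only on $C_1$, $\sigma$, $\omega$ and $\omega_{\rm q}$. In particular, they do not depend on $n$, $t_f$ or the grid.

*Proof.* Fix a site and drop its index. Let $\mathsf A=I+T+x^2$, and use the norms $\|\psi\|_r=\|\mathsf A^{r/2}\psi\|$ for $r=0,\pm1$. Call an operator family *regular from $r$ to $r'$* if its $m$th derivative, as a map between these norms, is bounded by $C^{m+1}m!^\sigma$. Throughout, $C$ depends only on the listed constants. The Appendix shows that regularity is preserved by products, bounded inverses, and linear differential equations.

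Condition 1 makes $H$ regular from $1$ to $-1$. It also makes $H+C$ comparable to $\mathsf A$ as a form. On the circle $|z-\bar E|=3\omega/4$, the distance to the spectrum is at least $\omega/4$. The resolvent on this circle is therefore bounded from $-1$ to $1$, and hence regular.

The contour formula for $\Pi$, with the circle held fixed near each $s$, shows that $\Pi$ and $[\Pi',\Pi]$ are regular from $-1$ to $1$. Consequently $W$ and $W^\dagger$ are regular from $r$ to $r$ for $r=0,\pm1$.

The operator $W^\dagger HW$ commutes with $P$. Define
$$
K=Q(W^\dagger HW-\bar E)Q,\qquad \mathsf q=P(W^\dagger HW-\bar E)P,
$$
$$
\tilde x=W^\dagger xW,\qquad \mathsf g=-{\rm i}W^\dagger[\Pi',\Pi]W .
$$
In the moving frame the Hamiltonian has the form $K+V$, with
$$
V_{\{i\}}=\mathsf q_i+\mathsf g_i/t_f,\qquad V_{\{i,j\}}=M_{ij}\tilde x_i\tilde x_j .
$$

Condition 3 gives (A1) and $\|\mathsf q\|\le\omega_{\rm q}/2$. The number $\bar E$ is half the trace of the regular $2\times2$ matrix $PW^\dagger HWP$. Thus $K$ is regular from $1$ to $-1$, while $\mathsf q$ and $\mathsf g$ are regular from $-1$ to $1$. The form comparison above and the bounds on $W^{\pm1}$ give $\mathsf A\le C\Omega$.

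Every derivative of $K$ is supported on the range of $Q$, where $\Omega\le2K/\omega$. This gives $\pm K^{(m)}\le m!^\sigma a_0^mK$ for $m\ge1$, with a suitable $a_0$. After enlarging $a_0$, we also have $\|\mathsf q^{(m)}\|\le\omega_{\rm q}\,m!^\sigma a_0^m$ for all $m\ge0$. Furthermore, $[K,\mathsf q]=0$, and $[K,\mathsf g]$ is regular from $1$ to $-1$. So we may take $J_{\{i\}}=\omega_{\rm q}+C/t_f$.

For the couplings, Eq. (21) shows that both $\tilde x$ and
$$
[K,\tilde x]=W^\dagger[T,x]W-[\mathsf q,\tilde x]
$$
are regular from $1$ to $0$. For Hermitian operators $Y_i$ and $Y_j$ on different sites,
$$
|\langle\psi,Y_iY_j\psi\rangle|\le\|Y_i\psi\|\,\|Y_j\psi\|\le C\,\|Y_i\|_{1\to0}\|Y_j\|_{1\to0}\,\langle\psi,\Omega_{\{i,j\}}\psi\rangle .
$$
By Leibniz's rule and condition 2, both bounds in (A3) hold with $J_{\{i,j\}}=C\mu_{ij}$ and with $m!^\sigma a_0^m$ in place of $m!\,a^m$.

Finally, $m!^\sigma\le m!\,k^{(\sigma-1)m}$ for $m\le k$, and $e^3<21$. ∎

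The frame is a product of single-site unitaries. It preserves the supports of observables, and $Q_i$ measures leakage from the instantaneous qubit levels of circuit $i$. Corollary 1 and Theorem 2 therefore apply directly to the circuit.

Suppose the anneal starts with the couplings off and all control derivatives zero, as is possible for $\sigma>1$. Then $\mathcal U(0)=I$. Equation (4) then holds for every initial state in the bare qubit subspace, including the usual product state of quantum annealing.

### B. Optimality of the dependence on $\omega/J$

Take a path of three-level sites with
$$
P_i=|0\rangle\langle0|+|1\rangle\langle1|,\qquad K_i=\omega|2\rangle\langle2| .
$$
Divide the path into blocks of $m\ge3$ sites. Fix a function $\beta$ that is positive on $(0,1)$, is flat at both ends, and satisfies $\int_0^1\beta=1$ and $|\beta^{(l)}|\le C_\beta^{l+1}l!^2$. On each site $i$ and each block $X$, set
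$$
V_{\{i\}}=\frac\omega m|1\rangle\langle1|,\qquad
V_X=\lambda\beta(s)\big(|20\cdots0\rangle\langle1\cdots1|+{\rm h.c.}\big),
$$
where
$$
\lambda=\min\Big\{\frac{\omega e^{-3m}}{mC_\beta},\frac\pi{2t_f}\Big\}.
$$
The hypotheses of Corollary 1 hold with $\sigma=2$, $a_0=C_\beta$ and $J=22\omega/m$. The dressing is trivial at $s=0$ and $s=1$.

Start each block in $|1\cdots1\rangle$. This state and $|20\cdots0\rangle$ have the same uncoupled energy $\omega$, and they span an invariant subspace. Each block therefore ends in the leaked state with probability exactly $\sin^2(\lambda t_f)$. There are three consequences.

**The time window.** If $Jt_f\ge11\pi C_\beta\,e^{66\omega/J}$, then $\lambda t_f=\pi/2$. The first site of each block leaks with certainty. The local bound thus cannot extend beyond times $e^{O(\omega/J)}$.

**The leakage density.** At those run times, the mean leakage is $1/m=J/(22\omega)$. Theorem 2 is sharp up to its constant.

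**The size of $\omega/J$.** For $t_f\ge1/\omega$, the probability of ending in $P\mathcal H$ is
$$
\cos^{2n/m}(\lambda t_f)\le\exp\big(-c\,n\,m^{-3}e^{-6m}\big),
$$
where $c>0$ depends only on $C_\beta$. This tends to zero as $n\to\infty$ if $m\le\frac17\ln n$. A global bound therefore requires $\omega/J$ of order at least $\ln n$.

The leakage at long run times is not caused by the $m$-body term or by the dependence of $\lambda$ on $t_f$. To see this, replace that term by the following three-site clock terms [23], each multiplied by $\omega\beta(s)/m$:
$$
|0\rangle\langle0|_{l-1}\,(|0\rangle\langle1|+{\rm h.c.})_l\,|1\rangle\langle1|_{l+1}\quad(1\le l<m),\qquad
|0\rangle\langle0|_{m-1}\,(|2\rangle\langle1|+{\rm h.c.})_m .
$$
The first factor is omitted for $l=1$. Also multiply each $V_{\{i\}}$ by $2-3s/2$. We still have $J=O(\omega/m)$.

The states $|0^l1^{m-l}\rangle$ with $0\le l<m$, together with $|0^{m-1}2\rangle$, span an invariant subspace on which $H$ is tridiagonal. For $0<s<1$ the off-diagonal entries are positive, so the top eigenvalue is simple. It is also simple at the endpoints, with eigenvector $|1^m\rangle$ at $s=0$ and $|0^{m-1}2\rangle$ at $s=1$.

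By the ordinary adiabatic theorem [2], the leakage probability of each block tends to one as $t_f\to\infty$. Thus a fixed finite-range Hamiltonian can have leakage density of order $J/\omega$ in the limit of infinitely slow driving.

## VI. Effective Hamiltonian

The construction gives $H_{\rm eff}=\sum_{j=0}^kPR_jP$, with $R_j$ defined by the local recursion (19). No diagonalization of the coupled circuit is needed.

The first two orders have a familiar form. We have $S_0P=-K^{-1}VP$ and $PS_0P=0$, and $V^{\rm d}$ commutes with $P$. Equation (19) then gives
$$
H_{\rm eff}=PVP-PVK^{-1}VP+\cdots .
$$
The omitted terms are at least third order when $V$ and $t_f^{-1}\partial_s$ each count as first order.

For flux qubits, $PVP$ consists of the single-qubit Hamiltonians $\mathsf q_i$ and the projected inductive couplings. The second term contains the virtual excitation of higher circuit levels, through both the couplings and the motion of the qubit frame. Theorem 1 bounds the dynamical error of this expansion when it is continued to order $k$.

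## VII. Conclusions

The qubit approximation for a driven circuit does not require a spectral gap above the qubit subspace. Under local form bounds that are uniform in the cutoff, a ratio $\omega/J$ logarithmic in $n$ controls the whole evolution. A ratio independent of $n$ controls local observables for exponentially long times. At arbitrary run times the leakage density remains $O(J/\omega)$. Within the class of Sec. II B, each of these dependences on $\omega/J$ is optimal up to constants.

These results rely on locality and on a small ratio $J/\omega$. They do not replace Eq. (2) for a general isolated band of a Hamiltonian without such structure. We have not optimized the numerical constants, which are too large for Theorem 1 to give useful numbers for present devices. Nor have we shown that the dependence on $t_f$ is optimal. Better constants would turn the scaling laws proved here into quantitative guarantees for large annealers.

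## Appendix: Gevrey estimates

For a smooth operator family $f$, define at each $s$
$$
\mathcal N_\varrho(f)=\sum_{m\ge0}\frac{\varrho^m}{m!^\sigma}\|f^{(m)}(s)\| .
$$
Regularity, in the sense of Sec. V A, is equivalent to a uniform bound on $\mathcal N_\varrho(f)$ for some $\varrho>0$, with constants that determine each other.

*Products and derivatives.* Leibniz's rule and $\sigma\ge1$ give $\mathcal N_\varrho(fg)\le\mathcal N_\varrho(f)\mathcal N_\varrho(g)$. Derivatives of regular families are regular because $(m+1)!\le2^mm!$.

*Inverses.* Suppose $\|f^{-1}\|\le C$. Decrease $\varrho$ until the terms with $m\ge1$ in $\mathcal N_\varrho(f)$ sum to at most $1/(2C)$. The Neumann series for the formal Taylor expansion gives $\mathcal N_\varrho(f^{-1})\le2C$.

*Linear equations.* Suppose $W'=fW$ and $W(0)=I$. Grönwall's inequality bounds $\|W\|$ on $[0,1]$. If $\mathcal N_\varrho^{l}$ denotes the partial sum through order $l$, then
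$$
\mathcal N_\varrho^{l+1}(W)\le\|W\|+\varrho\,\mathcal N_\varrho(f)\,\mathcal N_\varrho^{l}(W).
$$
Choosing $\varrho$ so that $\varrho\,\mathcal N_\varrho(f)\le\frac12$ gives $\mathcal N_\varrho(W)\le2\|W\|$.

None of these estimates depends on the dimension.
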